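\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\M{\mathcal M}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{\textbf{A Power of the Logarithm for Maximal Operators\\ Associated to Multiplicative Characters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the best constant in the Carleson-Hunt inequality for Dirichlet characters modulo $N$ is at least $(\log N)^{1/3-o(1)}$, with no restriction on the modulus $N$.
\end{abstract}

\section{Introduction}

Write $e(x):=e^{2\pi i x}$. By the theorem of Carleson \cite{C} and Hunt \cite{Hu}, the partial sums of a Fourier series satisfy
\begin{equation}\label{CH}
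\int_0^1 \sup_{\ell}\Big|\sum_{n=1}^{\ell} a_n e(nx)\Big|^2\,dx \ll \sum_{n=1}^{\infty}|a_n|^2 .
\end{equation}
A. Lewko and M. Lewko \cite{LL} asked what becomes of this estimate when the exponentials are replaced by Dirichlet characters. Given $N\ge 2$ and complex numbers $a=\{a_n\}$ supported on the integers $1\le n<N$ coprime to $N$, put
\[
\M a(\chi):=\max_{\ell<N}\Big|\sum_{n=1}^{\ell} a_n\chi(n)\Big| .
\]
Let $\Delta(N)$ be the least constant for which
\begin{equation}\label{Delta}
\Big(\frac{1}{\phi(N)}\sum_{\chi \bmod N} \M a(\chi)^2\Big)^{1/2}\le \Delta(N)\Big(\sum_n |a_n|^2\Big)^{1/2}
\end{equation}
holds for all such $a$. Orthogonality and the Rademacher-Menshov theorem give $1\le\Delta(N)\ll\log N$.

The main theorem of \cite{LL} is that $\Delta(p)\gg(\log\log p)^{1/4}$ for a positive proportion of the primes $p$. Its proof finds a badly ordered copy of the first $(\log p)^{1/2}$ or so exponentials inside $\Z_p^*$. Karagulyan \cite{K} has since constructed an ordering of the first $m$ exponentials whose maximal operator has norm of order $\log m$. Inserting this ordering into the argument of \cite{LL} gives $\Delta(p)\gg\log\log p$ for the same primes. As far as we know, this is the best lower bound available from earlier work, and it is observed in \cite{LL} that the method can give no more.

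There was some reason to think that $\log\log N$ might be close to the truth. Bourgain \cite{B} showed, by random rearrangement, that every uniformly bounded orthonormal system of $N$ functions has an ordering with maximal norm $O(\log\log N)$, and M. Lewko \cite{L} recently proved this to be sharp. With Bourgain's theorem in mind, the authors of \cite{LL} raised the possibility that $\Delta(N)$ is of about this size. They also left open the problem of a lower bound valid for all moduli. We rule out that possibility and give such a bound.

\begin{theorem}\label{mainThm}
For every integer $N\ge 16$,
\begin{equation}\label{mainBound}
\Delta(N)\gg \frac{(\log N)^{1/3}}{(\log\log N)^{2/3}} .
\end{equation}
Moreover, $\Delta(N)\gg(\log N/\log\log N)^{1/3}$ for infinitely many squarefree $N$.
\end{theorem}

Here and below all implied constants are absolute. The theorem is unconditional, and (\ref{mainBound}) applies in particular to every large prime.

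We outline the argument. Fix a large number $D$. In a cyclic group of order $O(\log D)$ we find two functions with disjoint spectra which are obtained from two functions with disjoint supports by a rotation through an angle of about $1/D$. We take the tensor product of about $D^2$ copies of this pair and order the resulting functions by a linear form. A computation with a Riesz product shows that, for a suitable form, the maximal operator has norm $\gg D$. This ordering has exponentially many terms, but it can be prescribed one factor at a time. The Chinese remainder theorem therefore realizes it modulo an integer $Q$ with $\log Q\ll D^3\log D$. Finally, we move the example from $Q$ to an arbitrary modulus $N$, at the cost of a factor $\log\log N$ in the number of digits. We begin with this last step.

\section{Connection between different moduli}

The position of $mQ^{-1}$ among the residues modulo $N$ is roughly determined, for $0<m<N$, by the class of $m$ modulo $Q$. We use this to show that $\Delta(N)$ controls $\Delta(Q)$ whenever a few small primes distinguish the characters modulo $Q$ from one another. The products $W_\psi$ in the proof are resonators in the sense of Soundararajan \cite{So} (see \cite{Ho} for their use with character sums). The averaging over translations is similar to the discretization step in \cite{LL}.

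\begin{proposition}\label{transfer}
Let $N,Q\ge 2$ be coprime, and let $p_1,\ldots,p_s$ be distinct primes not dividing $NQ$. Suppose that $s\ge 96\log(4Q)$, that $p_1\cdots p_s<N$, and that
\begin{equation}\label{gap}
\Re\sum_{j=1}^s\psi(p_j)\le \frac{3s}{4}
\end{equation}
for every non-principal character $\psi$ modulo $Q$. Then $\Delta(N)\ge\frac12\Delta(Q)$.
\end{proposition}

\begin{proof}
Choose coefficients $b=\{b_r\}$ for the modulus $Q$ which have $\sum|b_r|^2=1$ and give equality in (\ref{Delta}). For $1\le t<Q$ let $S_t(\psi):=\sum_{r\le t}b_r\psi(r)$.

Put $L:=p_1\cdots p_s$. For each divisor $m$ of $L$, let $1\le r(m)<Q$ be the solution of $m+r(m)N\equiv0\pmod Q$, and set
\[
n(m):=\frac{m+r(m)N}{Q}.
\]
Then $r(m)$ is coprime to $Q$. Since $0<m<N$, we have
\begin{equation}\label{position}
\frac{r(m)N}{Q}<n(m)<\frac{(r(m)+1)N}{Q},\qquad Qn(m)\equiv m \pmod N .
\end{equation}
In particular, the $n(m)$ are distinct integers in $[1,N-1]$, all coprime to $N$.

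Let $\T:=\mathbb R/\Z$. For $x\in\T^s$ define
\[
a_{n(m)}(x):=\frac{\phi(Q)^{1/2}}{2^{s/2}}\,b_{r(m)}\prod_{p_j\mid m}e(x_j),\qquad
F_t(x):=\sum_{\substack{m\mid L\\ r(m)\le t}}a_{n(m)}(x),\qquad F^*:=\max_{1\le t<Q}|F_t| ,
\]
and let $a_n(x):=0$ for all other $n$. To a character $\chi$ modulo $N$ we attach the point $x^\chi\in\T^s$ with $e(x^\chi_j)=\chi(p_j)$. By (\ref{position}),
\[
\sum_{n<(t+1)N/Q}a_n(x)\chi(n)=\overline{\chi}(Q)\,F_t(x+x^\chi).
\]
Parseval's identity gives $\sum_n|a_n(x)|^2=\|F_{Q-1}\|_2^2$ for every $x$. We apply (\ref{Delta}) to $a(x)$, square, and integrate over $x$. This yields
\begin{equation}\label{torus}
\|F^*\|_2\le\Delta(N)\,\|F_{Q-1}\|_2 .
\end{equation}

For $r$ coprime to $Q$ we have $b_r1_{r\le t}=\phi(Q)^{-1}\sum_\psi S_t(\psi)\overline\psi(r)$. Also $\overline\psi(r(m))=\psi(-N)\overline\psi(m)$. Hence
\begin{equation}\label{expand}
F_t=\phi(Q)^{-1/2}\sum_{\psi \bmod Q}\psi(-N)S_t(\psi)W_\psi,\qquad
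W_\psi(x):=\prod_{j=1}^s\frac{1+\overline\psi(p_j)e(x_j)}{\sqrt2}.
\end{equation}
Each $W_\psi$ has norm $1$ in $L^2(\T^s)$, and we claim that these functions have nearly disjoint supports. The function $\kappa(\gamma):=\int_0^1|\gamma+\cos2\pi u|\,du$ is convex, with $\kappa(0)=2/\pi<2/3$ and $\kappa(1)=1$. So $\kappa(\gamma)\le1-(1-\gamma)/3\le 1-(1-\gamma^2)/6$ on $[0,1]$. For real $\alpha$ it follows that
\[
\frac12\int_0^1|1+e(u)|\,|1+e(u+\alpha)|\,du=\kappa(|\cos\pi\alpha|)\le\exp\Big(-\frac{1-\cos2\pi\alpha}{12}\Big).
\]
Multiplying over the coordinates and applying (\ref{gap}) to $\psi\overline{\psi'}$, we obtain
\begin{equation}\label{overlap}
\int_{\T^s}|W_\psi W_{\psi'}|\le e^{-s/48}\le\frac1{16Q^2}\qquad(\psi\ne\psi').
\end{equation}

Partition $\T^s$ into measurable sets $\Omega_\psi$ so that $|W_\psi|=\max_{\psi'}|W_{\psi'}|$ on $\Omega_\psi$. By (\ref{overlap}), $\int_{\Omega_\psi}|W_{\psi'}|^2\le(16Q^2)^{-1}$ whenever $\psi'\neq\psi$. Let $V$ be the function equal to $(\sum_{\psi'\ne\psi}|W_{\psi'}|^2)^{1/2}$ on $\Omega_\psi$. Then
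\[
\|V\|_2\le\frac14,\qquad \frac{15}{16}\le\int_{\Omega_\psi}|W_\psi|^2\le1 .
\]
Since $\phi(Q)^{-1}\sum_\psi|S_t(\psi)|^2\le1$, the Cauchy-Schwarz inequality and (\ref{expand}) show that, for every $t$,
\[
\Big|\,|F_t|-\phi(Q)^{-1/2}|S_t(\psi)|\,|W_\psi|\,\Big|\le V\qquad\text{on }\Omega_\psi .
\]
Taking $t=Q-1$ gives $\|F_{Q-1}\|_2\le5/4$. Taking the maximum over $t$ gives
\[
\|F^*\|_2\ge\Big(\frac{15}{16}\cdot\frac1{\phi(Q)}\sum_\psi\M b(\psi)^2\Big)^{1/2}-\frac14\ge\frac{11}{16}\Delta(Q),
\]
where we used $\Delta(Q)\ge1$. Now (\ref{torus}) gives $\Delta(N)\ge\frac{11}{20}\Delta(Q)$.
\end{proof}

\section{Auxiliary Results}

We shall quote three classical results. The first was conjectured in part by Fej\'er and is proved in \cite{J} and \cite{G}.

\begin{proposition}\label{FJ}(Fej\'er-Jackson-Gronwall)
For every positive integer $K$ and all $0\le t\le\pi$,
\[
0\le\sum_{n=1}^K\frac{\sin nt}{n}\le 2 .
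\]
\end{proposition}

The other two can be found in Chapters 7 and 5 of \cite{IK}, respectively.

\begin{proposition}\label{LS}(Large sieve)
For $X,Z\ge1$ and complex numbers $d_n$,
\[
\sum_{q\le X}\ \sideset{}{^*}\sum_{\psi\bmod q}\Big|\sum_{n\le Z}d_n\psi(n)\Big|^2\le(X^2+Z)\sum_{n\le Z}|d_n|^2 ,
\]
where the star restricts the sum to primitive characters.
\end{proposition}

\begin{proposition}\label{SW}(Siegel-Walfisz)
If $R$ is sufficiently large and $M\le\log R$ is a positive integer, then the interval $(R,2R]$ contains $\gg R/(M\log R)$ primes congruent to $1$ modulo $M$.
\end{proposition}

The growth in Theorem \ref{mainThm} comes from the next estimate. It concerns a Riesz product with imaginary coefficients, of the kind used by Salem and Zygmund \cite{SZ}. For a trigonometric polynomial $P(t)=\sum_n\widehat P(n)e^{int}$ we write
\[
H(P):=\sum_n\sgn(n)\widehat P(n),
\]
with the convention $\sgn(0)=0$.

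\begin{proposition}\label{riesz}
Let $0<\theta\le\pi/4$, and put $\tau:=\tan\theta$, $k:=\lfloor\tau^{-2}\rfloor$ and $K:=\lceil e^{2/\tau}\rceil$. There are integers $1\le w_1,\ldots,w_k\le K$ such that
\[
P(t):=\prod_{j=1}^k\big(\cos\theta+i\sin\theta\,\sin(w_jt)\big)
\]
satisfies $H(P)\ge1/(8\tau)$.
\end{proposition}

\begin{proof}
For $n\ge1$ we have $\sin(nt)\cot(t/2)=1+2\sum_{0<j<n}\cos jt+\cos nt$. Therefore
\begin{equation}\label{sign}
\frac1\pi\int_0^\pi\sin(nt)\cot(t/2)\,dt=\sgn(n)\qquad(n\in\Z).
\end{equation}
The Fourier coefficients of $P$ are real, so $H(P)=\frac1\pi\int_0^\pi\Im P(t)\cot(t/2)\,dt$.

Let $A:=\sum_{n\le K}1/n$, so that $A\ge 2/\tau$. Choose the $w_j$ independently, each taking the value $n\in\{1,\ldots,K\}$ with probability $1/(An)$. Then
\[
\mathbb E\,P(t)=(\cos\theta)^k\,(1+i\tau u(t))^k,\qquad u(t):=\frac1A\sum_{n=1}^K\frac{\sin nt}{n}.
\]
For $0\le t\le\pi$, Proposition \ref{FJ} gives $0\le u(t)\le\tau$, and so $0\le k\arctan(\tau u(t))\le k\tau^2\le1$. We also have $(\cos\theta)^k=(1+\tau^2)^{-k/2}\ge e^{-1/2}>1/2$ and $k\ge1/(2\tau^2)$. Using $\sin v\ge2v/\pi$ and $\arctan v\ge\pi v/4$ for $0\le v\le1$, we find that
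\[
\mathbb E\,\Im P(t)\ge\frac12\sin\big(k\arctan(\tau u(t))\big)\ge\frac{k\tau u(t)}4\ge\frac{u(t)}{8\tau}.
\]
By (\ref{sign}), $\frac1\pi\int_0^\pi u(t)\cot(t/2)\,dt=1$. Hence $\mathbb E\,H(P)\ge1/(8\tau)$, and some choice of the $w_j$ has the required property.
\end{proof}

We next produce the small rotation. We give $\Z_M$ its uniform probability measure and expand functions as $f(x)=\sum_{m\in\Z_M}\widehat f(m)e(mx/M)$. The proof combines the classical notion of an angle between two subspaces (see \cite{Ha}) with the exponential ill-conditioning of contiguous blocks of the Fourier matrix (see \cite{Ba}). We need a singular value of prescribed size up to a constant factor, so we argue directly.

\begin{proposition}\label{angle}
There is an absolute constant $c>0$ for which the following holds for all sufficiently small $\eta>0$. There exist a prime $M\le80\log(1/\eta)$, an angle $0<\theta\le\pi/4$ with $c\eta\le\sin\theta\le\eta$, partitions $\Z_M=B_0\cup B_1=E_0\cup E_1$, and unit vectors $f_0,f_1,g_0,g_1\in L^2(\Z_M)$, such that $\widehat{f_\alpha}$ is supported on $B_\alpha$ and $g_\alpha$ is supported on $E_\alpha$ for $\alpha=0,1$, and
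\begin{equation}\label{rotation}
f_0=g_0\cos\theta+g_1\sin\theta,\qquad f_1=-g_0\sin\theta+g_1\cos\theta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda:=\log(1/\eta)$ and choose a prime $M$ with $40\lambda\le M\le80\lambda$. For $1\le d\le M$, let $I_d:=\{0,\ldots,d-1\}\subseteq\Z_M$, let $U_d$ be the space of functions $f$ with $\widehat f$ supported on $I_d$, and put
\[
\sigma_d:=\min\{\|1_{I_d}f\|_2: f\in U_d,\ \|f\|_2=1\}.
\]
Clearly $\sigma_1=M^{-1/2}$. The function $(1-e(x/M))^{d-1}$ lies in $U_d$ and has norm at least $1$, which shows that
\begin{equation}\label{sigmaUp}
\sigma_d\le(2\pi d/M)^{d-1}.
\end{equation}
In the other direction, we claim that
\begin{equation}\label{sigmaDown}
\sigma_{d+1}\ge\frac dM\,\sigma_d\qquad(1\le d\le M/2).
\end{equation}
Given $f\in U_{d+1}$, set $u(x):=f(x+1)-f(x)$ and $v(x):=f(x+1)-e(d/M)f(x)$. Both $e(-x/M)u(x)$ and $v(x)$ lie in $U_d$. Since $u-v=(e(d/M)-1)f$ and $|e(d/M)-1|\ge4d/M$, we have
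\[
\frac{4d}{M}\sigma_d\|f\|_2\le\sigma_d(\|u\|_2+\|v\|_2)\le\|1_{I_d}u\|_2+\|1_{I_d}v\|_2\le4\|1_{I_{d+1}}f\|_2 .
\]
This proves (\ref{sigmaDown}).

For small $\eta$ we have $\sigma_1>\eta$, while (\ref{sigmaUp}) gives $\sigma_{\lfloor M/13\rfloor}\le2^{2-3\lambda}\le\eta$. So there is a $d<M/13$ with $\sigma_{d+1}\le\eta<\sigma_d$. Iterating (\ref{sigmaDown}) gives
\[
\eta\ge M^{-1/2}\,\frac{d!}{M^d}\ge M^{-1/2}\Big(\frac{d}{eM}\Big)^d .
\]
With $\rho:=d/M$, this implies $\rho\log(e/\rho)\ge(\lambda-\frac12\log M)/M\ge1/100$ for small $\eta$. Thus $\rho\ge c$ for an absolute constant $c>0$. One more application of (\ref{sigmaDown}) gives $c\eta\le\sigma_{d+1}\le\eta$.

Define $\theta\in(0,\pi/4]$ by $\sin\theta=\sigma_{d+1}$. Let $B_0=E_1=I_{d+1}$, and let $B_1=E_0$ be the complement of this set. Let $f_0\in U_{d+1}$ be a unit vector attaining $\sigma_{d+1}$, and set
\[
g_0:=\frac{1_{E_0}f_0}{\cos\theta},\qquad g_1:=\frac{1_{E_1}f_0}{\sin\theta},\qquad
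f_1:=-g_0\sin\theta+g_1\cos\theta=\frac{1_{E_1}f_0-f_0\sin^2\theta}{\sin\theta\cos\theta}.
\]
These are unit vectors and (\ref{rotation}) holds. Let $\Pi$ be the orthogonal projection onto $U_{d+1}$. Being a minimizer, $f_0$ is an eigenvector of the self-adjoint operator $f\mapsto\Pi(1_{E_1}f)$ on $U_{d+1}$, with eigenvalue $\sin^2\theta$. Hence $\Pi f_1=0$, which says that $\widehat{f_1}$ is supported on $B_1$.
\end{proof}

As in \cite{LL}, our coefficients will be placed along a multiplicative subgroup. We allow ourselves to choose a coset. The positions of its elements can then be prescribed by the pigeonhole principle, without estimates for exponential sums.

\begin{proposition}\label{coset}
Let $M$ be a prime, let $J\ge2$ be an integer, and let $q>J^M$ be a prime with $q\equiv1\pmod M$. Let $h$ have order $M$ in $\Z_q^*$. For any real numbers $\{v_m\}_{m\in\Z_M}$ with sum zero, there are integers $\{y_m\}_{m\in\Z_M}$ such that $q\nmid y_0$ and
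\[
y_m\equiv y_0h^m\pmod q,\qquad\Big|\frac{y_m}{q}-v_m\Big|\le\frac{2M}{J}\qquad(m\in\Z_M).
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the group of integer vectors $\{y_m\}_{m\in\Z_M}$ with sum zero which satisfy $y_{m+1}\equiv hy_m\pmod q$ for all $m$. It is invariant under cyclic shifts.

Divide $[0,1)^{M-1}$ into $J^{M-1}$ equal cubes. Among the $q$ points $(bh/q,\ldots,bh^{M-1}/q)$ modulo $1$, with $0\le b<q$, two lie in the same cube. Subtracting them, we obtain $b\not\equiv0\pmod q$ and integers $z_m\equiv bh^m\pmod q$ with $|z_m|\le q/J$ for $1\le m<M$. Put $z_0:=-(z_1+\cdots+z_{M-1})$. Since $1+h+\cdots+h^{M-1}\equiv0\pmod q$, we have $z_0\equiv b\pmod q$. Thus
\[
z\in\Lambda,\qquad q\nmid z_0,\qquad\sum_m|z_m|\le 2Mq/J .
\]

If $\zeta\ne1$ is an $M$th root of unity, then $\sum_mz_m\zeta^m\ne0$. Otherwise the irreducibility of $1+X+\cdots+X^{M-1}$ would force the $z_m$ to be equal, and hence zero. The circulant matrix formed from $z$ therefore has rank $M-1$, and the cyclic shifts of $z$ span the space of real vectors with sum zero.

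Write $qv$ as a real linear combination of the $M$ shifts of $z$, and round each coefficient down to an integer. This gives a vector $y\in\Lambda$. If $q\mid y_0$, replace $y$ by $y+z$. In either case no coefficient has changed by more than $1$, so $|y_m-qv_m|\le2Mq/J$ for all $m$.
\end{proof}

Together, the last three propositions supply a large family of moduli for which $\Delta$ is large.

\begin{proposition}\label{mainProp}
There is an absolute constant $C\ge1$ such that, for every sufficiently large $D$, one can find a positive integer $k\le CD^2$ and a prime $M\le C\log D$ with the following property. If $Q=q_1\cdots q_k$ is a product of distinct primes with $q_j\equiv1\pmod M$ and $q_j>D^{CD}$, then
\[
\Delta(Q)\ge D/48 .
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{angle} with $\eta=1/(2D)$, and then Proposition \ref{riesz} with the resulting $\theta$. We keep the notation of both. We have $D\le1/\tau\ll D$, so $k\ll D^2$ and $\log K\ll D$. Also $M\ll\log D$. Set
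\[
\delta:=\frac1{4kK},\qquad J:=32Mk^2K .
\]
Then $2M/J=\delta/(4k)$ and $M\log J\ll D\log D$. We fix $C$ so large that the stated bounds on $k$ and $M$ hold and $J^M\le D^{CD}$.

We first choose the support of the coefficients. Let $\varepsilon:\Z_M\to\{0,1\}$ be the indicator function of $B_1$, and let $\mu:=|B_1|/M$ be its mean. For each $j$ pick $h_j$ of order $M$ modulo $q_j$. Proposition \ref{coset} provides integers $y_{j,m}\equiv y_{j,0}h_j^m\not\equiv0\pmod{q_j}$ with
\[
\Big|\frac{y_{j,m}}{q_j}-\delta w_j(\varepsilon(m)-\mu)\Big|\le\frac{\delta}{4k}\qquad(m\in\Z_M).
\]
For $\mathbf m=(m_1,\ldots,m_k)\in\Z_M^k$, define
\[
n(\mathbf m):=\sum_{j=1}^k\frac{Q}{q_j}\,y_{j,m_j},\qquad\varepsilon(\mathbf m):=(\varepsilon(m_1),\ldots,\varepsilon(m_k)).
\]
Then
\begin{equation}\label{crt}
n(\mathbf m)\equiv n(\mathbf 0)\,h_j^{m_j}\not\equiv0\pmod{q_j}\qquad(1\le j\le k),
\end{equation}
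so the integers $n(\mathbf m)$ lie in distinct reduced classes modulo $Q$. Writing $w=(w_1,\ldots,w_k)$, we also have
\begin{equation}\label{order}
\Big|\frac{n(\mathbf m)}{Q}-\delta\Big(w\cdot\varepsilon(\mathbf m)-\mu\sum_{j=1}^kw_j\Big)\Big|\le\frac\delta4 .
\end{equation}
It follows from (\ref{order}) that $|n(\mathbf m)|\le(\delta kK+\delta/4)Q<Q/2$. It also follows that $n(\mathbf m)<n(\mathbf m')$ whenever $w\cdot\varepsilon(\mathbf m)<w\cdot\varepsilon(\mathbf m')$.

Now let $f:=(f_0+f_1)/\sqrt2$. Assign the coefficient $\prod_j\widehat f(m_j)$ to the class of $n(\mathbf m)$ modulo $Q$, and zero to all other classes. This defines a sequence $a$ with $\sum|a_n|^2=\|f\|_2^{2k}=1$.

Factor a character modulo $Q$ as $\chi=\chi_1\cdots\chi_k$, with $\chi_j$ a character modulo $q_j$. Define $x=x(\chi)\in\Z_M^k$ by $\chi_j(h_j)=e(x_j/M)$. As $\chi$ varies, $x(\chi)$ takes each value equally often. By (\ref{crt}), $\chi(n(\mathbf m))=\chi(n(\mathbf 0))\,e(\mathbf m\cdot x/M)$. For $\alpha\in\{0,1\}^k$ write
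\[
f_\alpha(x):=\prod_{j=1}^kf_{\alpha_j}(x_j),\qquad g_\alpha(x):=\prod_{j=1}^kg_{\alpha_j}(x_j).
\]
The terms of $\sum a_n\chi(n)$ with $\varepsilon(\mathbf m)=\alpha$ add up to $\chi(n(\mathbf 0))\,2^{-k/2}f_\alpha(x)$.

For an integer $\ell$, each of the conditions $w\cdot\varepsilon(\mathbf m)<\ell$ and $w\cdot\varepsilon(\mathbf m)>\ell$ is equivalent to $n(\mathbf m)$ lying in some subinterval of $(-Q/2,Q/2)$. The nonzero integers in such an interval reduce modulo $Q$ to a subinterval of $[1,Q-1]$, or to the union of an initial and a final segment. The corresponding part of $\sum a_n\chi(n)$ is therefore at most $3\M a(\chi)$ in absolute value. Subtracting the two parts gives
\begin{equation}\label{six}
\Big|2^{-k/2}\sum_{\alpha}\sgn(\ell-w\cdot\alpha)f_\alpha(x(\chi))\Big|\le6\,\M a(\chi)\qquad(\ell\in\Z).
\end{equation}

We choose $\ell$ as a function of $x$. Define $\beta(x)\in\{0,1\}^k$ by $x_j\in E_{\beta_j(x)}$, and put
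\[
T(x):=2^{-k/2}\sum_\alpha\sgn\big(w\cdot\beta(x)-w\cdot\alpha\big)f_\alpha(x),\qquad g:=2^{-k/2}\sum_\beta g_\beta .
\]
By (\ref{six}), $\|T\|_2\le6\Delta(Q)$. The unit vector $g_\beta$ is supported on the set where $\beta(x)=\beta$. Hence $\|g\|_2=1$ and
\begin{equation}\label{pairing}
\langle T,g\rangle=2^{-k}\sum_{\alpha,\beta}\sgn\big(w\cdot(\beta-\alpha)\big)\prod_{j=1}^k\langle f_{\alpha_j},g_{\beta_j}\rangle .
\end{equation}
On the other hand, (\ref{rotation}) shows that
\[
2^{-k}\sum_{\alpha,\beta}e^{itw\cdot(\beta-\alpha)}\prod_{j=1}^k\langle f_{\alpha_j},g_{\beta_j}\rangle
=\prod_{j=1}^k\Big(\cos\theta+\sin\theta\,\frac{e^{iw_jt}-e^{-iw_jt}}2\Big)=P(t).
\]
So the right side of (\ref{pairing}) is exactly $H(P)$. We conclude that
\[
6\Delta(Q)\ge\|T\|_2\ge H(P)\ge\frac1{8\tau}\ge\frac D8 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mainThm}}

Since $\Delta(N)\ge1$, we may assume that $N$ is large. With $C$ as in Proposition \ref{mainProp}, put
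\[
D:=\Big(\frac{\log N}{2000\,C^2(\log\log N)^2}\Big)^{1/3},\qquad R:=D^{CD},\qquad Y:=(\log N)^{10},
\]
and let $k$ and $M$ be the integers which that proposition attaches to $D$. Then $R$ exceeds any fixed power of $\log N$, we have $M\le\log R$, and
\begin{equation}\label{size}
k\log(2R)\le2C^2D^3\log D\le\frac{\log N}{1000\log\log N}.
\end{equation}

Let $\mathcal Q$ be the set of primes $q\in(R,2R]$ with $q\equiv1\pmod M$ and $q\nmid N$. Let $\mathcal P$ be the set of primes $p\le Y$ with $p\nmid N$. The integer $N$ has at most $2\log N$ prime factors, so Proposition \ref{SW} and the prime number theorem give
\begin{equation}\label{counts}
|\mathcal Q|\ge3k\sqrt{2R},\qquad|\mathcal P|\ge\frac{Y}{2\log Y}.
\end{equation}
We will form $Q$ from $k$ elements of $\mathcal Q$, and draw the primes required by Proposition \ref{transfer} from $\mathcal P$.

Call an integer $q>1$ \emph{exceptional} if some primitive character $\psi$ modulo $q$ has $|\sum_{p\in\mathcal P}\psi(p)|>|\mathcal P|/2$. Let $\mathcal E(X)$ be the number of exceptional $q\le X$. We claim that
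\begin{equation}\label{exceptional}
\mathcal E(X)\le X^{1/2}\qquad(Y^2\le X\le N).
\end{equation}
This is a standard use of the large sieve, in the spirit of Linnik's work on the least quadratic nonresidue (see \cite[Chapter 7]{IK}). Let $\nu$ be the least integer with $Y^\nu\ge X^2$, so that $\nu\le\log N$ and $Y^\nu\le YX^2\le X^{5/2}$. Write $(\sum_{p\in\mathcal P}\psi(p))^\nu=\sum_{n\le Y^\nu}d_n\psi(n)$, where $d_n$ counts the ordered representations of $n$ as a product of $\nu$ elements of $\mathcal P$. Then $0\le d_n\le\nu^\nu$ and $\sum d_n=|\mathcal P|^\nu$. By Proposition \ref{LS},
\[
\mathcal E(X)\,(|\mathcal P|/2)^{2\nu}\le2Y^\nu\nu^\nu|\mathcal P|^\nu .
\]
Using (\ref{counts}), we obtain
\[
\mathcal E(X)\le2(8\nu\log Y)^\nu\le(\log N)^{2\nu}=Y^{\nu/5}\le X^{1/2},
\]
which is (\ref{exceptional}).

Let $Q$ be the product of a uniformly random $k$-element subset of $\mathcal Q$. A given product of $j$ distinct elements of $\mathcal Q$ divides $Q$ with probability at most $(k/|\mathcal Q|)^j$. For $1\le j\le k$ we have $Y^2\le(2R)^j\le N$, so by (\ref{exceptional}) at most $(2R)^{j/2}$ of these products are exceptional. The expected number of exceptional divisors of $Q$ is thus at most
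\[
\sum_{j=1}^k\Big(\frac{k\sqrt{2R}}{|\mathcal Q|}\Big)^j\le\sum_{j\ge1}3^{-j}<1 .
\]
Fix a $Q$ with no exceptional divisor. It is coprime to $N$. Since $R>Y$, it is also coprime to every element of $\mathcal P$, so on $\mathcal P$ each character modulo $Q$ agrees with the primitive character inducing it. Hence
\[
\Big|\frac1{|\mathcal P|}\sum_{p\in\mathcal P}\psi(p)\Big|\le\frac12
\]
for every non-principal $\psi$ modulo $Q$.

Next we thin out $\mathcal P$ by random sampling, as Alon and Roichman \cite{AR} do for Cayley graphs. Let $s:=\lceil96\log(4Q)\rceil$, and choose $p_1,\ldots,p_s$ independently and uniformly from $\mathcal P$. For non-principal $\psi$, the variables $\Re\psi(p_j)$ lie in $[-1,1]$ and have mean at most $1/2$. By Hoeffding's inequality, (\ref{gap}) fails for this $\psi$ with probability at most $e^{-s/32}\le(4Q)^{-3}$. There are fewer than $Q$ such characters. Two of the $p_j$ coincide with probability at most $s^2/|\mathcal P|$, which is less than $1/2$ because $s\le\log N$ by (\ref{size}). We can therefore choose distinct $p_1,\ldots,p_s\in\mathcal P$ satisfying (\ref{gap}) for all non-principal $\psi$. By (\ref{size}) again,
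\[
\log(p_1\cdots p_s)\le(96\log Q+135)\cdot10\log\log N\le0.96\log N+1350\log\log N<\log N .
\]

All the hypotheses of Propositions \ref{transfer} and \ref{mainProp} now hold, and so
\[
\Delta(N)\ge\frac12\Delta(Q)\ge\frac D{96}.
\]
This is (\ref{mainBound}).

For the second assertion, consider the squarefree moduli $Q$ just constructed. They satisfy $D\le\log Q\ll D^3\log D$. So they tend to infinity with $N$, and $\Delta(Q)\gg D\gg(\log Q/\log\log Q)^{1/3}$. \qed

\section{Remarks}

\begin{itemize}
\item The exponent $1/3$ arises because a lower bound of order $D$ uses about $D^2$ primes $q_j$, each with $D^{1+o(1)}$ digits. The exponential size of the weights $w_j$, which dictates the size of these primes, cannot be avoided. Indeed, $|P|\le1$ and $P$ has degree at most $kK$, so the $L^1$ bound for the conjugate Dirichlet kernel gives $|H(P)|\ll\log(2kK)$.

\item The factor $(\log\log N)^{-2/3}$ has two sources, which contribute equally. One is the order $M\asymp\log D$ of the group in Proposition \ref{angle}. The other is the size of the primes $p_j$ used to pass from $Q$ to $N$.

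\item The argument of \cite{LL} makes the maximal function large for a positive proportion of the characters. Theorem \ref{mainThm} concerns only the $L^2$ norm that defines $\Delta(N)$, and we make no claim about the distribution of $\M a$.

\item The order of growth of $\Delta(N)$ remains unknown, and we have not improved the upper bound $\Delta(N)\ll\log N$. Theorem \ref{mainThm} shows that no bound $O((\log N)^\gamma)$ with $\gamma<1/3$ can hold along any infinite sequence of moduli.

\item Our coefficients depend on the modulus. The theorem therefore does not decide whether a logarithmic loss is needed in the maximal large sieve inequality discussed in \cite{LL}, where one sequence is tested against many moduli.
\end{itemize}

\end{document}
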